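\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\gr}{gr}

\title{Algebras derived equivalent to skew-gentle algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all algebras that are derived equivalent to a skew-gentle algebra over an algebraically closed field of characteristic different from two. They are obtained from skew-gentle algebras by replacing certain zero relations $\alpha\beta=0$ with commutativity relations $\alpha\beta=p$, and then reflecting at special sources. We also prove that a finite dimensional graded algebra is derived equivalent to a graded skew-gentle algebra if and only if its underlying algebra is on the same list. For finite dimensional algebras, this solves the classification problem behind a conjecture of Barmeier, Schroll and Wang.
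\end{abstract}

\maketitle

\section{Introduction}

Skew-gentle algebras, introduced by Geiss and de la Pe\~na \cite{GP99}, arise as skew group algebras of gentle algebras. Their derived categories are tame and are modelled on orbifold surfaces, see \cite{AB22,LSV22,QZZ22}. Garc\'ia-Elsener, Guazzelli and Valdivieso \cite{GGV24} identified their trivial extensions with the skew-Brauer graph algebras of multiplicity one. They also found cut sets and reflections that keep an algebra skew-gentle.

An arbitrary reflection, or an arbitrary derived equivalence, can leave the class. This is a basic difference from gentle algebras, which are closed under derived equivalence by a theorem of Schr\"oer and Zimmermann \cite{SZ03}. One is therefore led to ask \emph{which algebras are derived equivalent to a skew-gentle algebra}.

In Dynkin type $\mathbb D$ the answer is given in \cite{AS88,Kel91}. For general orbifolds, Amiot and Plamondon \cite{AP24}, Cho and Kim \cite{CK24}, and Barmeier, Schroll and Wang \cite{BSW24} constructed such algebras from arcs ending at orbifold points. The last authors conjectured that their formal dissections produce every graded algebra derived equivalent to a graded skew-gentle algebra \cite[Conjecture 8.11]{BSW24}, see also \cite{BW26}.

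In this paper we give the complete list. Let $(Q,I,\Sp)$ be a skew-gentle triple. A \emph{triangle} consists of a relation $\alpha\beta\in I$ that overlaps no other relation, and a parallel path $p$ that contains no relation or square of a special loop, does not start with $\alpha$ and does not end with $\beta$. Choose fewer than $2|Q_0|-|Q_1|$ triangles with $p$ of positive length, and in each of them replace $\alpha\beta=0$ by $\alpha\beta=p$. We call the result a \emph{deformed skew-gentle algebra}. A \emph{special reflection} of it is obtained by choosing some special vertices that are sources, and reflecting at one of the two primitive idempotents of each. See Definition~\ref{def:deformed} for the details.

\smallskip
\noindent\textbf{Theorem A} (Theorem~\ref{thm:direct} and Theorem~\ref{thm:converse}) {\it A basic connected algebra is derived equivalent to a skew-gentle algebra if and only if it is isomorphic to a special reflection of a deformed skew-gentle algebra.}
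\smallskip

In particular, this class is closed under derived equivalence. It has no continuous parameters, and the trivial extensions of its members are filtered deformations of skew-Brauer graph algebras (Corollary~\ref{cor:trivial}). The same list answers the graded question.

\smallskip
\noindent\textbf{Theorem B} (Theorem~\ref{thm:graded}) {\it A connected finite dimensional graded algebra is derived equivalent to a graded skew-gentle algebra if and only if its underlying algebra is Morita equivalent to a special reflection of a deformed skew-gentle algebra.}
\smallskip

To prove Theorem A, we lift the summands of a tilting object to geodesics in the hyperbolic plane, and filter its endomorphism algebra by the angles at which they meet. Since the angles of a hyperbolic triangle add up to less than $\pi$, the associated graded algebra is skew-gentle, possibly after some reflections. Hochschild cohomology then determines the algebra itself. Theorem B rests in addition on a general result.

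\smallskip
\noindent\textbf{Theorem C} (Theorem~\ref{thm:transfer}) {\it Let $A$ and $B$ be derived equivalent finite dimensional graded algebras, and suppose that the graded centre of $A$ vanishes in degree one. Then every regrading of $B$ is derived equivalent to a regrading of $A$.}
\smallskip

\noindent\textbf{Remark}
\begin{enumerate}
\item Our answer is given by quivers and relations. We do not use the $A_\infty$-categories of \cite{BSW24}, and we do not work out a dictionary with their formal dissections. We do not treat infinite dimensional algebras. Related work of Barmeier, Cho, Kim, Rho, Schroll and Wang is announced in \cite{BSW24}; we have not seen it.
\item The description of objects and morphisms by tagged curves is due to \cite{QZZ22,AP24,CK24}. We rederive it in the form we need. The principle that deforming a gentle algebra turns boundary components into orbifold points is due to \cite{BSW25}. It underlies Section~\ref{sec:converse}, where the additional point is that one reaches an \emph{ungraded} skew-gentle algebra. Our main contribution is that the list is exhaustive.
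\item For algebras concentrated in degree zero, Theorem C is Rouquier's transfer of gradings \cite{Rou11}. Regrading is also used in \cite{KY18}, and torus actions on a common minimal model in \cite{Pan26}.
\end{enumerate}

\section{Background}

Throughout, $K$ is an algebraically closed field with $\operatorname{char}K\neq2$, and $D=\Hom_K(-,K)$. Algebras over $K$ are finite dimensional unless stated otherwise, and quivers are finite and connected. Paths and morphisms are composed from left to right.

\subsection{Gentle and skew-gentle algebras}\label{sec:gentle}

A \emph{gentle pair} $(Q,R)$ consists of a quiver and a set of paths of length two, called relations, with the following properties. At most two arrows start, and at most two end, at each vertex. Each arrow has, on either side, at most one continuation in $R$ and at most one outside $R$. Finally, $G=KQ/\langle R\rangle$ is finite dimensional.

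A triple $(Q,I,\Sp)$ is \emph{skew-gentle} if $\Sp$ is a set of loops and $R=I\sqcup\{f^2:f\in\Sp\}$ defines a gentle pair. We keep the letter $G$ for this gentle algebra, and put
\[A(Q,I,\Sp)=KQ/\langle I,\ f^2-e_{s(f)}\ (f\in\Sp)\rangle .\]
The substitution $f\mapsto 2f-e_{s(f)}$ gives the more usual presentation with idempotent loops. The loops in $\Sp$ and their vertices are \emph{special}, and the other arrows and vertices are \emph{ordinary}. A special vertex $x$ carries two primitive idempotents $e_x^\pm=(e_x\pm f)/2$. It is a \emph{special source} if no ordinary arrow ends at $x$. In a \emph{graded} skew-gentle algebra the ordinary arrows have arbitrary integer degrees and the special loops have degree zero.

We recall the ribbon graph of $G$ from \cite{Sch15,OPS18}. The \emph{fans} of $G$ are its maximal non-zero paths of positive length, together with stationary paths added so that each vertex of $Q$ is visited exactly twice in total. There are $2|Q_0|-|Q_1|$ fans. The ribbon graph has the fans as vertices and $Q_0$ as edges, and the half-edges at a fan are its visits, in their linear order. The corners between consecutive half-edges are the arrows of $Q$. The remaining corner, from the last half-edge to the first, is the \emph{gap}. Every connected ribbon graph with at least one edge and with one gap at each vertex arises in this way.

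If $h$ and $\bar h$ are the halves of an edge, then the corner after $h$ and the corner before $\bar h$ are consecutive corners of a face. The relations are the pairs of arrows that are consecutive in a face. A face has \emph{type} $(m,k)$ if its corners are $m$ gaps and $k$ arrows. Thus the loops of $Q$ are the faces of type $(0,1)$.

The faces correspond to the boundary components of the ribbon surface $\Sigma$, which retracts onto $Q$. The class of a face $F$ in $H_1(\Sigma)=H_1(Q)\subset\ZZ^{Q_1}$ is
\[[F]=\sum(\text{arrows of the fans whose gap lies in }F)-\sum(\text{arrows that are corners of }F).\]
As for any connected oriented surface,
\begin{equation}\label{eq:faces}
\text{up to a scalar, the only linear relation among these classes is }\textstyle\sum_F[F]=0 .
\end{equation}

\subsection{Derived equivalences and reflections}\label{sec:reflections}

We regard graded algebras as dg algebras with zero differential. Two of them are \emph{derived equivalent} if a dg bimodule induces an equivalence of their derived categories. For ungraded algebras this is the usual notion \cite{Ric91a}. An object $T$ of the perfect derived category $\per A$ is \emph{pretilting} if $\Hom(T,T[n])=0$ for $n\ne0$. It is \emph{tilting} if it also generates $\per A$ as a thick subcategory.

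A primitive idempotent $e$ of a basic algebra $B$ is a \emph{source} if $Be=Ke$. Put $B_0=(1-e)B(1-e)$ and $M=eB(1-e)$. The \emph{reflection} at $e$ is the passage from
\[B=\begin{pmatrix}K&M\\0&B_0\end{pmatrix}\qquad\text{to}\qquad S^-_e(B)=\begin{pmatrix}B_0&DM\\0&K\end{pmatrix}.\]
It preserves the trivial extension $\mathsf T(B)=B\ltimes DB$, see \cite{HW83}. It also preserves the derived category, because $B/BeB\oplus Be[1]$ is a tilting complex with endomorphism algebra $S_e^-(B)$, see \cite{Lad11}.

\section{Deformed skew-gentle algebras}

In this section we define the algebras of Theorem A and show how to recognize them from a filtration.

\subsection{Quiver and relations}

\begin{defn}\label{def:deformed}
A \emph{triangle} of $G$ is a face of type $(1,2)$. We write it as $(\alpha\beta,p)$, where $\alpha\beta$ is the relation formed by its arrows and $p$ is the fan whose gap it contains. Equivalently, $\alpha\beta\in R$, there is no relation $\gamma\alpha$ or $\beta\gamma$, and $p$ is a non-zero path of $G$, parallel to $\alpha\beta$, that neither starts with $\alpha$ nor ends with $\beta$.

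A set $\Delta$ of triangles is \emph{proper} if none of its fans is stationary and $|\Delta|<2|Q_0|-|Q_1|$. The inequality says that some fan is not used. For a skew-gentle triple and a proper set $\Delta$, the \emph{deformed skew-gentle algebra} $A(Q,I,\Sp,\Delta)$ is the quotient of $KQ$ by the relations
\[f^2=e_{s(f)}\quad(f\in\Sp),\qquad \alpha\beta=p\quad((\alpha\beta,p)\in\Delta),\qquad \alpha\beta=0\quad(\text{all other }\alpha\beta\in I).\]
A \emph{special reflection} of this algebra is the result of reflecting at $e_x^-$ for all $x$ in a possibly empty set of special sources.
\end{defn}

\begin{exmp}
(1) Take a linearly oriented quiver with $n-1\geq3$ vertices and a special loop at the source. The algebra is hereditary of type $\mathbb D_n$. Its non-trivial special reflection is the linearly oriented quiver with $n$ vertices, bound by its longest path.

(2) Let $Q$ consist of a path $0\xrightarrow{\alpha}x\xrightarrow{\beta}\omega$, a special loop $f$ at $x$, and another path $p$ of length $n$ from $0$ to $\omega$. Let $I=\{\alpha\beta\}$. The triangle $(\alpha\beta,p)$ gives the relation $\alpha e_x^+\beta+\alpha e_x^-\beta=p$, hence the canonical algebra of type $(2,2,n)$.

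(3) Replace $p$ in (2) by a second copy $\alpha',f',\beta'$ of the first arm. There are now two fans and two triangles. The relations $\alpha\beta=\alpha'f'\beta'$ and $\alpha'\beta'=\lambda\,\alpha f\beta$, with $\lambda\neq0,\pm1$, define the tubular canonical algebras of type $(2,2,2,2)$. So a parameter can survive when all fans are used.
\end{exmp}

\begin{lem}\label{lem:span}
The non-zero paths of $G$ span $A(Q,I,\Sp,\Delta)$.
\end{lem}

\begin{proof}
Call a special loop \emph{extremal} if it is the first or last arrow of its fan. In a path of $Q$, such loops occur only in an initial or a final power, and they act by signs on primitive idempotents. It is therefore enough to treat elements $eye'$, where $e,e'$ are among the primitive idempotents $e_i,e_x^\pm$, and the path $y$ contains no extremal loop and no square of a special loop.

On these elements a triangle of $\Delta$ gives the rewriting rule $\alpha\beta\to\pm\bar p$, where $\bar p$ is $p$ without its extremal loops. The path $\bar p$ starts and ends with ordinary arrows. Since $p$ is maximal, an inserted copy of $\bar p$ forms a relation of $I$ with each arrow next to it. We stop when the word contains no relation, or contains a relation outside $\Delta$. In both cases we are done. Otherwise we rewrite a relation that has been present longest.

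Suppose that this process never stops. The relations in $\Delta$ do not overlap, so every occurrence is eventually rewritten. An inserted copy of $\bar p$ is not the whole word, and so it loses an arrow at one end. What remains of it forms a relation with the path just inserted, and loses another arrow. Hence all its arrows are eventually removed.

Let $U\neq\emptyset$ be the set of fans inserted infinitely often, and let $p\in U$. Every arrow of $\bar p$ is a corner of a triangle that is used infinitely often. Both arrows of this triangle are removed infinitely often, so they are also inserted infinitely often. Thus all vertices of the triangle lie in $U$. Every edge at $p$ is a side of such a triangle, so $U$ is closed under adjacency in the ribbon graph. Then $U$ contains all fans, and $\Delta$ is not proper.
\end{proof}

\subsection{Filtered deformations of a gentle algebra}

Since $G$ is quadratic monomial, $\HH^2(G)$ is computed as follows. A cochain $\varphi$ assigns to each relation a combination of parallel non-zero paths. It is a cocycle if
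\begin{equation}\label{eq:cocycle}
\alpha\,\varphi(\beta\gamma)=\varphi(\alpha\beta)\,\gamma\qquad\text{whenever }\alpha\beta,\beta\gamma\in R .
\end{equation}
The coboundaries are the cochains $\alpha\beta\mapsto\alpha\psi(\beta)+\psi(\alpha)\beta$, where $\psi$ sends each arrow to a combination of parallel paths.

Three types of face $F$ give a cocycle $\xi_F$, which vanishes on the relations outside $F$. For a triangle put $\xi_F(\alpha\beta)=p$. For a face of type $(0,1)$ or $(0,2)$, let $\xi_F$ send each relation of $F$ to the stationary path. In the grading by $\ZZ^{Q_1}$, the degree of $\xi_F$ is $2[F]$ for type $(0,1)$, and $[F]$ otherwise. The next lemma is a special case of the computation in \cite{CSSS23}.

\begin{lem}\label{lem:HH}
The cocycles $\xi_F$ form a basis of $\HH^2(G)$.
\end{lem}

\begin{proof}
Write $(r,u)$ for the cochain that sends the relation $r$ to the path $u$. Every term $(\alpha\beta,u)$ of a coboundary has $u$ starting with $\alpha$ or ending with $\beta$. This proves independence.

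Consider a term $(\alpha\beta,\alpha u)$ of a cocycle $\varphi$. If $u$ is stationary, then $\alpha=\beta$ is a loop and the term is half of a coboundary. Otherwise $u$ does not start with $\beta$, and the coboundary of $\beta\mapsto u$ removes the term, at the cost of at most one term $(\beta\gamma,u\gamma)$. We may thus assume that no path in $\varphi(r)$ starts with the first arrow of $r$.

Now let $\alpha\beta,\beta\gamma\in R$. By \eqref{eq:cocycle}, $\varphi(\beta\gamma)$ is a multiple of a stationary path. It vanishes unless $\gamma=\alpha$, and in that case $\varphi(\alpha\beta)$ has the same coefficient. After subtracting cocycles of types $(0,1)$ and $(0,2)$, we are left with terms $(\alpha\beta,u)$ such that no relation ends with $\alpha$. If $u=u'\beta$, such a term is the coboundary of $\alpha\mapsto u'$. If not, \eqref{eq:cocycle} shows that no relation starts with $\beta$, and $(\alpha\beta,u)$ is a triangle.
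\end{proof}

\begin{prop}\label{prop:normal}
Let $w\colon\ZZ^{Q_1}\to\RR$ be linear. Let $B$ be an algebra with a decreasing filtration, indexed by $\RR$, such that $\gr B$ is $G$ graded by $w$.
\begin{enumerate}
\item[(a)] The vertices and arrows have representatives in $B$ such that $r=\sum_Fc_F\,\xi_F(r)$ for all $r\in R$, where $c_F=0$ unless $w[F]>0$.
\item[(b)] If the faces with $c_F\neq0$ are the special loops and the members of a proper set $\Delta$ of triangles, then $B\cong A(Q,I,\Sp,\Delta)$.
\end{enumerate}
Given representatives of the vertices, and of loops that already satisfy $f^2=e_{s(f)}$, can be kept throughout.
\end{prop}

\begin{proof}
(a) Lift the vertices to orthogonal idempotents, and the arrows compatibly. The non-zero paths of $G$ give a basis of $B$. So $r=\varphi(r)$ in $B$ for a cochain $\varphi$, all of whose terms $(r,u)$ have positive \emph{excess} $w(u)-w(r)$.

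Suppose that all terms of $\varphi-\sum c_F\xi_F$ have excess at least $s>0$. The cochain $\varphi$ satisfies \eqref{eq:cocycle} in $B$ by associativity, and the $\xi_F$ satisfy it already in $KQ$. Hence the part of excess $s$ is a cocycle of $G$. By Lemma~\ref{lem:HH} it is a combination of the $\xi_F$ of excess $s$, plus the coboundary of some $\psi$ of excess $s$. Replace each arrow $\alpha$ by $\alpha-\psi(\alpha)$ and adjust the $c_F$. The new difference has excess greater than $s$. Only finitely many excesses are possible, so the process ends. A loop occurs in no relation except its square, so a loop with $f^2=e_{s(f)}$ need not be changed.

(b) The face containing the gap of an unused fan has $c_F=0$. By \eqref{eq:faces}, the classes $[F]$ with $c_F\ne0$ are linearly independent. We can therefore rescale the arrows so that these $c_F$ become $1$, fixing the loops for which this holds already. Then $B$ is a quotient of $A(Q,I,\Sp,\Delta)$ of dimension $\dim G$, and Lemma~\ref{lem:span} finishes the proof.
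\end{proof}

\section{Perfect complexes and hyperbolic lines}\label{sec:lines}

In this section $A=A(Q,I,\Sp)$ is a graded skew-gentle algebra. We describe $\per A$ on the universal cover of its orbifold.

\subsection{The universal cover}

In the ribbon graph, fold the edge around each special loop, so that it ends at a cone point of order two. Thicken the result to a compact oriented orbifold, and push each vertex to the boundary through its gap. Give the interior a complete hyperbolic metric in which all ends are funnels. It is then the quotient of the hyperbolic disc by a Fuchsian group $\Gamma$, which is a free product of copies of $\ZZ$ and $\ZZ/2$. The involutions of $\Gamma$ are half-turns, and we also call their centres \emph{cone points}.

The graph lifts to a planar tree $\Omega$, with a linear order on the edges at each vertex. The group $\Gamma$ acts freely on the vertices. The vertices and the ends of $\Omega$ are distinct points of the circle at infinity.

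Let $\widetilde A$ be the following graded category. Its objects are the edges of $\Omega$. Besides the identities, it has one basis morphism $e\to e'$ whenever $e<e'$ at a common vertex, with the degree given by $A$. Morphisms at the same vertex compose, and morphisms at different vertices have product zero. Then $A$ is the orbit category with morphism spaces $\bigoplus_{g\in\Gamma}\widetilde A(e,ge')$, taken on one edge from each orbit. A special loop is the involution that reverses a special edge.

We use twisted complexes over $\widetilde A$ in which each edge occurs finitely often, and we allow arbitrary matrices as morphisms. A finite twisted complex of summands of $A$ lifts to a $\Gamma$-equivariant twisted complex of this kind. Morphisms over $A$ are the invariant morphisms between the lifts.

A \emph{line} is a reduced path $\ell$ in $\Omega$ that is either finite of positive length, or infinite in both directions and invariant under a translation in $\Gamma$. We identify it with the geodesic having the same endpoints. Its stabilizer $\Gamma_\ell$ is trivial, $\ZZ/2$, $\ZZ$ or infinite dihedral. Let $\kappa$ be the character by which $\Gamma_\ell$ acts on the orientation of $\ell$. Since $\Gamma$ is discrete, two distinct lines share no end of $\Omega$, and so they share only finitely many vertices.

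The \emph{string complex} $X_\ell$ has one term for each edge of $\ell$. Its differential is the sum of the morphisms between consecutive edges. It is determined up to shift.

\subsection{Morphisms between lines}

\begin{lem}\label{lem:lines}
We have $\End^*(X_\ell)=K$. For a suitable orientation of the circle $\RR/2\pi\ZZ$, the shifts of $X_\ell$ can be labelled by the pairs $(x,y)$ of lifts of its two endpoints with $x<y<x+2\pi$, so that the following hold.
\begin{enumerate}
\item[(a)] $(x,y)[1]=(y,x+2\pi)$.
\item[(b)] $\Hom((x,y),(x',y'))$ is $K$ if $x\le x'<y\le y'<x+2\pi$, and is zero otherwise.
\item[(c)] A composite of two non-zero morphisms is non-zero whenever the space containing it is non-zero.
\item[(d)] For finite lines, the cone of a non-zero morphism in {\rm(b)} is $(y,y')\oplus(x',x+2\pi)$, where degenerate terms are omitted.
\end{enumerate}
\end{lem}

\begin{proof}
The endomorphism complex of $X_\ell$ has one term in degree $0$ for each edge, and one in degree $1$ for each inner vertex. It is the cellular cochain complex of an interval or of $\RR$.

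For $N$ points on the circle, (a)--(d) are the polygon description of $D^b(K\mathbb A_{N-1})$, read off from its mesh category \cite{Hap88}. Take a subtree of $\Omega$ with $N$ vertices. Its edges can be shifted so that all morphisms between them have degree zero. The corresponding chords form a tilting object of $D^b(K\mathbb A_{N-1})$ with the same endomorphism algebra. By (d), the resulting equivalence sends each string complex to the chord joining its endpoints. This proves the lemma for finite lines.

The morphism complex between two distinct lines involves only edges at their common vertices. Truncating infinite lines far away therefore changes neither these complexes, nor the composites among three distinct lines, nor the cyclic order of the endpoints. We label an infinite line by the limit of the labels of its truncations.
\end{proof}

Thus two lines with a common endpoint have a morphism in one direction. Two crossing lines have one in each direction, and the two degrees add up to $1$.

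Orient the line $(x,y)$ from $x$ to $y$. For a non-zero morphism $a$ of degree zero between distinct lines, let $\theta(a)\in[0,\pi)$ be the angle between the oriented geodesics at their common point. It is zero exactly when this point is at infinity.

\begin{lem}\label{lem:angle}
Let $a$ and $b$ be composable morphisms of degree zero between three distinct lines, with $ab\ne0$. Then $\theta(ab)\geq\theta(a)+\theta(b)$. Equality holds if and only if the three lines have a common point in the closed disc.
\end{lem}

\begin{proof}
The labels satisfy $x\le x'\le x''<y\le y'\le y''<x+2\pi$. So the middle line runs from the arc $[x,x'']$ to the arc $[y,y'']$. If it passes through the common point of the other two, the angles add up. Otherwise the three lines bound a hyperbolic triangle with angles $\theta(a)$, $\theta(b)$ and $\pi-\theta(ab)$, and their sum is less than $\pi$.
\end{proof}

\begin{lem}\label{lem:dual}
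\begin{enumerate}
\item[(a)] Let $\ell\ne m$ be lines through the centre of an involution $\sigma\in\Gamma$. Then $\sigma$ acts with opposite signs on $\Hom^*(X_\ell,X_m)$ and $\Hom^*(X_m,X_\ell)$.
\item[(b)] Let $\Gamma_\ell$ be generated by involutions, and let $Z$ run over the labelled lines having no endpoint in common with $\ell$. There are perfect pairings
\[\Hom(X_\ell,Z)\times\Hom(Z,X_\ell[1])\longrightarrow K,\]
natural in $Z$, such that $\langle ga,gb\rangle=\kappa(g)\langle a,b\rangle$ for $g\in\Gamma_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Truncate both lines symmetrically. After shifting $X_m$, and changing the sign of the action on it if necessary, we have a non-zero invariant morphism $a\colon X_\ell\to X_m$. Its cone is $U\oplus U'$, where $U$ and $U'$ are disjoint lines exchanged by $\sigma$. The composite $X_m\to U\oplus U'\to X_\ell[1]$ is zero, and it equals $b+\sigma b$, where $b$ is the part through $U$. By Lemma~\ref{lem:lines}(c), $b\ne0$. Hence $\sigma$ acts on the second space by $-1$.

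(b) Let $X_\ell=(x,y)$. Both spaces vanish unless $Z$ belongs to
\[\mathcal R=\{(x',y'):x<x'<y<y'<x+2\pi\},\]
and we may assume $\mathcal R\neq\emptyset$. An endpoint of an infinite line in $\mathcal R$ is a limit of vertices from both sides, as one sees by translating a finite truncation of $\ell$ along that line. So every finite subset of $\mathcal R$ has an upper bound $U\in\mathcal R$ for the coordinatewise order.

Fix $0\neq b_0\colon U\to X_\ell[1]$. For $Z\le U$ in $\mathcal R$, each $b\colon Z\to X_\ell[1]$ equals $cb_0$ for a unique $c\colon Z\to U$. Naturality forces $\langle a,b\rangle=\langle ac,b_0\rangle$. Conversely, a non-zero linear form on $\Hom(X_\ell,U)$ defines by this formula a natural perfect pairing for all $Z\le U$. These pairings glue, so a natural perfect pairing exists and is unique up to a scalar.

Consequently $\Gamma_\ell$ acts on the pairing by a character. Given an involution $\sigma\in\Gamma_\ell$, apply (a) to the line from $v$ to $\sigma v$, where $v$ is a vertex that is not an endpoint of $\ell$. It shows that the character takes the value $-1$ on $\sigma$.
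\end{proof}

\subsection{Indecomposable objects}

Suppose that $\Gamma_\ell$ preserves the grading of $X_\ell$, and let $V$ be a finite dimensional representation of $\Gamma_\ell$. We write $X(\ell,V)$ for the twisted complex over $A$ whose lift is $\bigoplus_{g\in\Gamma/\Gamma_\ell}g(V\otimes X_\ell)$. If $\Gamma_\ell\not\cong\ZZ$, the grading is always preserved and $X(\ell,V)$ is perfect.

The space $\Hom^*_A(X(\ell,V),X(m,W))$ is a sum over the $\Gamma$-orbits of pairs of translates of $\ell$ and $m$, and composition is matrix multiplication. The contributions are as follows.
\begin{enumerate}
\item[(H1)] A pair of distinct lines contributes the invariants of $\Hom_K(V,W)\otimes\Hom^*(X_\ell,X_m)$ under its stabilizer. The stabilizer has order two if the lines cross at a cone point, and is trivial otherwise.
\item[(H2)] A pair $(\ell,\ell)$, with equal shifts, contributes $H^*(\Gamma_\ell,\Hom_K(V,W))$. This is $\Hom_{\Gamma_\ell}(V,W)$ in degree $0$ and, when $\ell$ is infinite, $D\Hom_{\Gamma_\ell}(W,\kappa\otimes V)$ in degree $1$.
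\end{enumerate}
For (H2) we use the cochain complex in the proof of Lemma~\ref{lem:lines}, and Poincar\'e duality on $\RR$.

\begin{prop}\label{prop:indec}
Every indecomposable object of $\per A$ is isomorphic to a shift of some $X(\ell,V)$ with $V$ indecomposable.
\end{prop}

\begin{proof}
For $\Sp=\emptyset$, this is the theorem that every indecomposable perfect module over a finite dimensional graded gentle algebra is a finite string complex or a band complex. See \cite[Section 2 and Appendix B]{OPS18}, and also \cite{HKK17}.

In general, choose a torsion-free subgroup $\Gamma_0\subset\Gamma$ of index two. Its orbit category is graded gentle. As $2$ is invertible, every object is a summand of the object induced from its restriction to $\Gamma_0$. Induction takes string and band complexes to objects $X(\ell,V)$. It remains to see that $X(\ell,V)$ is indecomposable when $V$ is.

By Lemma~\ref{lem:lines}, a composite $X_m\to X_n\to X_m$ vanishes for $n\neq m$. So taking the $(m,m)$-component of a morphism is a functor. If $X(\ell,V)$ decomposes, then one of the two idempotents has all these components zero, since $\End_{\Gamma_\ell}(V)$ is local. The restriction of its image to $\Gamma_0$ has no string or band summand, and so the image is zero.
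\end{proof}

\section{Endomorphism algebras of tilting objects}\label{sec:tilting}

In this section we prove that the list in Theorem A is exhaustive. We keep the notation of Section~\ref{sec:lines}. Let $T\in\per A$ be a basic pretilting object with connected endomorphism algebra. The \emph{lines of $T$} are all the lines that occur in its lift.

\subsection{The lines of a pretilting object}

\begin{lem}\label{lem:summands}
Every indecomposable summand of $T$ is a shift of some $X(\ell,\psi)$, where $\Gamma_\ell\not\cong\ZZ$ and $\psi$ is a character. At most two summands lie on the same line. If there are two, their characters differ on exactly one conjugacy class of involutions of $\Gamma_\ell$.
\end{lem}

\begin{proof}
Let $X(\ell,V)$ be a summand with $\ell$ infinite. By (H2), $\Hom_{\Gamma_\ell}(V,\kappa\otimes V)=0$. Hence $\kappa\neq1$, and $\Gamma_\ell$ is generated by two involutions $\sigma,\sigma'$. The operator $\sigma\sigma'-\sigma'\sigma$ anticommutes with both, so it vanishes on $V$. Thus $V$ is a representation of the Klein four-group, and is a character. For finite $\ell$ this is clear.

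Let $X(\ell,\psi)$ and $X(\ell,\psi')[d]$ be different summands. If $\psi'=\psi$, then $d\neq0$ and there is a morphism of non-zero degree. If $\ell$ is infinite and $\psi'=\kappa\psi$, there are morphisms of degrees $1-d$ and $1+d$. Both cases are impossible, and the remaining assertions follow.
\end{proof}

Two summands on the same line are called \emph{twins}. A \emph{node} of a line $\ell$ of $T$ is a cone point on $\ell$, or an endpoint if $\ell$ is finite. In each of the three cases for $\Gamma_\ell$, there are exactly two $\Gamma_\ell$-orbits of nodes. Twins \emph{differ} at the cone points where their characters differ, and \emph{agree} at the nodes of the other orbit.

\begin{lem}\label{lem:nodes}
\begin{enumerate}
\item[(a)] Distinct lines of $T$ meet only at nodes.
\item[(b)] Twins $Y,Y'$ on a line $\ell$ are of exactly one of two kinds.

\noindent\emph{Even twins} have the same shift, and $\ell$ meets other lines of $T$ only where they agree.

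\noindent\emph{Odd twins} can be written as $Y=X(\ell,\psi)$ and $Y'=X(\ell,\psi')[1]$, and $\ell$ meets other lines of $T$ only where they differ.
\item[(c)] For odd twins, $Y$ receives no non-zero morphism from another summand, $Y'$ sends none, and both have endomorphism algebra $K$. There are no non-zero morphisms between distinct summands that both belong to odd pairs.
\end{enumerate}
\end{lem}

\begin{proof}
By (H1), a crossing away from the cone points gives morphisms of degrees $d$ and $1-d$. This proves (a).

Consider two indecomposable summands of the lift of $T$ on distinct lines through a node. There is an invariant morphism between them in exactly one direction, and it has degree zero. At a vertex this follows from Lemma~\ref{lem:lines}. At a cone point it follows from Lemma~\ref{lem:dual}(a), and changing the sign of one character there reverses the direction.

For twins, (H2) gives no morphisms between $Y$ and $Y'$. Since $\End(T)$ is connected, $\ell$ meets the line of some other summand $Z$ of the lift. If the twins agree at this node, their morphisms with $Z$ have the same direction, so their shifts are equal. If they differ, we have morphisms $Y\to Z\to Y'$, after exchanging the names if necessary. Both have degree zero, so the shifts differ by one. This proves (b).

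In the odd case, move the node to the centre of the disc. The labels of the lines through it have the form $(x,x+\pi)$, and we call $x$ the \emph{phase}. By Lemma~\ref{lem:lines}(b), phases on distinct lines differ by less than $\pi$. The twins have phases $x$ and $x+\pi$, so all other phases lie strictly between these. In particular no other line through the node carries odd twins, not even a translate of $\ell$. This proves (c).
\end{proof}

\subsection{The filtration by angles}

Assume for now that all twins of $T$ are even. We define a skew-gentle triple $(Q_T,I_T,\Sp_T)$, with gentle algebra $G_T$, by listing its fans.

Each pair of twins gives one special vertex of $Q_T$, and each other summand gives an ordinary vertex. Take one node $u$ from each $\Gamma$-orbit, omitting the nodes at which twins differ. Finitely many lines of $T$ pass through $u$. They are linearly ordered by the direction of the morphisms of degree zero, which at a cone point is the order of the phases. The fan at $u$ visits the corresponding vertices of $Q_T$ in this order. It visits a special vertex twice in a row, through its special loop.

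Each line has two orbits of nodes, and the stabilizer of $u$ fixes every line through $u$. So every vertex of $Q_T$ is visited exactly twice, as required in Section~\ref{sec:gentle}.

\begin{prop}\label{prop:even}
Suppose that all twins of $T$ are even and that $T$ has a finite line. Then
\[\End(T)\cong A(Q_T,I_T,\Sp_T,\Delta)\]
for a proper set $\Delta$ of triangles. The isomorphism matches the summands of $T$ with the idempotents $e_i$ and $e_x^\pm$.
\end{prop}

\begin{proof}
By (H1) and (H2), $B=\End(T)$ is the direct sum of the span of the projections onto the summands, and of one space for each pair of lines $\ell<m$ in a fan. This space is $\Hom_K(V_\ell,V_m)\otimes a$, where $a\colon X_\ell\to X_m$ is non-zero, and $V_\ell$ has dimension two for twins and one otherwise. Give it the angle $\theta(a)$, and give the projections the angle zero. By Lemma~\ref{lem:angle}, the sums of the spaces of angle at least $s$ form a decreasing filtration of the algebra $B$. In the associated graded algebra only composites at a single node survive, and these are non-zero by Lemma~\ref{lem:lines}(c).

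Represent a special loop by $f=\operatorname{diag}(1,-1)$ on its twins. Represent an ordinary arrow by $J\otimes a$, where all entries of the matrix $J$ are $1$. If the arrow starts at a special vertex, use $fJ\otimes a$ instead. For ordinary arrows $\alpha,\beta$ through a special vertex we then have $\alpha\beta=0$ and $\alpha f\beta\ne0$ in the associated graded algebra. Moreover, those of $J,fJ,Jf,fJf$ that are defined form a basis of the matrices of their size. Hence the associated graded algebra is $A(Q_T,I_T,\Sp_T)$. In particular $Q_T$ is connected, and the non-zero paths of $G_T$ give a basis of $B$.

Put $w(\alpha)=\theta(\alpha)\ge0$ for ordinary arrows, and $w(f)=-\varepsilon$ for special loops. Filter $B$ by the values of $w$ on this basis. If $\varepsilon>0$ is small, both increasing the angle and cancelling a square $f^2$ increase $w$. So this is again a filtration of the algebra, and now $\gr B=G_T$.

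Apply Proposition~\ref{prop:normal}(a). Faces of type $(0,2)$ and ordinary loops have $w[F]\le0$. A triangle with $w[F]>0$ satisfies $w(p)>w(\alpha\beta)\geq0$, so its fan has positive length and lies at a cone point. The fan at an endpoint of a finite line is therefore not used. Thus the triangles with $c_F\ne0$ form a proper set, and Proposition~\ref{prop:normal}(b) applies.
\end{proof}

\subsection{Odd twins and reflections}

\begin{thm}\label{thm:direct}
Let $A$ be a graded skew-gentle algebra, and let $T\in\per A$ be a basic tilting object with connected endomorphism algebra. Then $\End(T)$ is a special reflection of a deformed skew-gentle algebra.
\end{thm}

\begin{proof}
We first check that $T$ has a finite line. Fix a vertex $v$ of $\Omega$. Send the edges at $v$ to suitable shifts of $K$, the morphisms at $v$ to identities, and all other edges to zero. This defines an exact functor on $\per A$ that does not vanish on $A$. It sends $X_\ell$ to an acyclic complex unless $v$ is an endpoint of $\ell$. Since $T$ generates, one of its lines ends at $v$.

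Write $T=T_0\oplus\bigoplus_j(Y_j\oplus Y_j')$, where $Y_j=X(\ell_j,\psi_j)$ and $Y'_j=X(\ell_j,\psi_j')[1]$ are the odd twins. Put $Y_j''=X(\ell_j,\kappa\psi_j')$. By Lemma~\ref{lem:nodes}(b), no line of $T_0$ shares an endpoint with $\ell_j$. Add the pairings of Lemma~\ref{lem:dual}(b) over the $\Gamma_{\ell_j}$-orbits of lines of $T_0$, dividing each term by the order of its stabilizer. Naturality gives an isomorphism of $\End(T_0)$-modules
\begin{equation}\label{eq:reflect}
\Hom(T_0,Y_j')\cong D\Hom(Y_j'',T_0).
\end{equation}

If $\ell_j$ is finite, then $Y_j''=Y_j$. If $\ell_j$ is infinite, then $Y_j''$ agrees with $Y_j$ exactly at the nodes where $Y_j'$ differs from it, and these are the nodes where $\ell_j$ meets other lines. By (H1), (H2) and Lemma~\ref{lem:nodes}, the object
\[T'=T_0\oplus\bigoplus_jY_j\oplus\bigoplus_{\ell_j\text{ infinite}}Y_j''\]
is basic and pretilting, and all its twins are even. Its summands outside $T_0$ are sources of $\End(T')$.

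Let $B''$ be obtained from $\End(T')$ by adding, for each finite $\ell_j$, a second source attached by the module $\Hom(Y_j,T_0)$. By \eqref{eq:reflect} and Lemma~\ref{lem:nodes}(c), reflecting $B''$ at the sources $Y_j''$ gives $\End(T)$. In particular $\End(T')$ is connected. By Proposition~\ref{prop:even} it is a deformed skew-gentle algebra, in which each infinite $\ell_j$ gives a special source.

It remains to describe the added sources. For finite $\ell_j$, the vertex $y$ of $Y_j$ lies on a stationary fan, and its other fan $p$ starts at $y$. So exactly one arrow $\alpha$ is incident to $y$. A triangle in $\Delta$ that involves $\alpha$ would need two arrows starting at $y$. Hence $\alpha$ occurs in no triangle of $\Delta$, and $p$ is unused. Adding a special loop $f$ at $y$ therefore duplicates the source $y$. The set $\Delta$ stays proper, because the fan $fp$ is unused.

Thus $B''$ is deformed skew-gentle. Changing the signs of special loops and rescaling ordinary arrows as in Proposition~\ref{prop:normal}(b), we may assume that the sources $Y_j''$ are the idempotents $e^-_x$. Then $\End(T)$ is a special reflection of $B''$.
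\end{proof}

\section{From triangles to special loops}\label{sec:converse}

In this section we prove the other half of Theorem A. We first find a derived equivalence of gentle algebras that makes the fans of $\Delta$ stationary, and then we deform it.

The surface of a gentle algebra carries a line field, whose winding number along a face of type $(m,k)$ is $m-k$. We use the following case of the derived classification of gentle algebras.

\begin{thm}[\cite{LP20,APS23}]\label{thm:LP}
Let $G$ and $G'$ be gentle algebras with a type-preserving bijection between their faces. Suppose that $m-k=-1$ for some face. Then the bijection is induced by an orientation-preserving homeomorphism of marked surfaces that identifies the line fields up to homotopy. The images of the edges of $G$ define string complexes over $G'$, whose sum, with suitable shifts, is a tilting complex with endomorphism algebra $G$.
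\end{thm}

Indeed, the types determine the genus by Euler's formula. The winding number $-1$ makes the remaining invariants of \cite[Section 1.2]{LP20} agree. In genus one the gcd invariant is $1$. In higher genus both line fields have an odd winding number, so no Arf invariant occurs.

\begin{lem}\label{lem:graph}
Let $\Delta$ be a proper set of triangles of $G$. There is a gentle algebra $G'$, and a type-preserving bijection between the faces of $G$ and $G'$, that sends the members of $\Delta$ to triangles with stationary fan.
\end{lem}

\begin{proof}
Consider a connected ribbon graph with gaps that has at least two vertices and a triangle $\Theta$. We will construct another one with the same list of types, except that $\Theta$ has type $(0,1)$. It has one vertex fewer. Since $\Delta$ is proper, this can be done $|\Delta|$ times. Attaching a leaf inside each of the resulting faces restores the type $(1,2)$, now with a stationary fan.

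Take the vertex whose gap lies in $\Theta$, and declare this gap an ordinary corner. Contract an edge at this vertex that is not a loop. The faces $F_1,F_2$ on the two sides of the edge each lose one corner and keep their gaps. Let $j\in\{0,1,2\}$ be the number of indices $i$ with $F_i\neq\Theta$. Now $\Theta$ has type $(0,1+j)$, and we must pass one corner from $\Theta$ to $F_i$ for each such index. If $j=0$ we are done.

Let $j=2$. Both $\Theta$ and $F_1$ have a corner at the merged vertex. Let $h_1,\dots,h_n$ be its half-edges. Let $c_0,\dots,c_n$ be its corners, where $c_i$ follows $h_i$ and $c_0=c_n$ is the gap. Choose $c_b$ in $F_1$, and a corner $c_a$ of $\Theta$ with $|a-b|$ minimal. By symmetry assume $a<b$. The corner before $\bar h_a$ lies in $\Theta$ and differs from $c_a$. Hence it is not among $c_a,\dots,c_b$. Slide $h_{a+1},\dots,h_b$ along the edge of $h_a$, to the position just before $\bar h_a$. If each corner is named after the half-edge that follows it, the only effect on the faces is that the corner $\bar h_a$ passes from $\Theta$ to $F_1$. This reduces us to $j=1$.

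Let $j=1$, and let $F\neq\Theta$ be the face that lacks a corner. The two sides of $\Theta$ are distinct edges, because $\Theta$ is not the only face. Delete one of them. This removes $\Theta$, and preserves connectedness and all other types. Finally insert a small loop in a corner of $F$. Then $F$ gains an ordinary corner, and a face of type $(0,1)$ appears.
\end{proof}

\begin{thm}\label{thm:converse}
The algebra $A(Q,I,\Sp,\Delta)$ has dimension $\dim G$. It is derived equivalent to a skew-gentle algebra with $|\Sp|+|\Delta|$ special loops, and so are its special reflections.
\end{thm}

\begin{proof}
Reflections are derived equivalences, and we may assume $\Delta\neq\emptyset$. Take $G'=KQ'/\langle R'\rangle$ and the bijection $F\mapsto F'$ from Lemma~\ref{lem:graph}. Let $X$ be the tilting complex over $G'$ given by Theorem~\ref{thm:LP}.

Grade $G'$ by $\ZZ^{Q_1'}$. The summands of $X$, and the morphisms at their common endpoints, lift to the universal cover. So $X$ is graded, the arrows of $G=\End(X)$ are homogeneous, and the degree of a closed walk in $Q$ is its homology class on the surface. The induced isomorphism $\HH^2(G')\cong\HH^2(G)$ is graded. By Lemma~\ref{lem:HH} and \eqref{eq:faces}, it sends $\xi_{F'}$ to a non-zero multiple of $\xi_F$.

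Let $E$ be the set of faces in $\Sp\cup\Delta$. It omits some face. By \eqref{eq:faces}, there is a linear map $w\colon\ZZ^{Q_1'}\to\mathbb Q$ such that $\xi_{F'}$ has weight $1$ for $F\in E$, and $w[F']<0$ for $F\notin E$. Let $t$ be a variable of weight $-1$, and define the graded $K[t]$-algebra
\[A_t=K[t]Q'\Big/\Big\langle r-t\sum_{F\in E}\xi_{F'}(r):r\in R'\Big\rangle .\]
Its deformed relations have the form $f^2=te_x$ and $\alpha\beta=te_i$. They shorten paths and overlap only in the words $f^3$. By the diamond lemma, $A_t$ is free over $K[t]$, and $A_t/(t)=G'$.

In $A_1=A_t/(t-1)$, a relation $\alpha\beta=e_i$ makes $e_i$ equivalent to the idempotent loop $\beta\alpha$. Deleting these vertices $i$ shows that $A_1$ is Morita equivalent to a skew-gentle algebra with $|E|$ special loops.

We lift $X$ by the method of \cite{Ric91b}. Since $\Hom(X,X[2])=0$, its differential lifts homogeneously modulo each power of $t$. For weight reasons the process stops, and gives a complex $X_t$ of graded projective $A_t$-modules. Its endomorphism complex is finite and free over $K[t]$, and modulo $t$ it has cohomology only in degree zero. By the graded Nakayama lemma, $X_t$ is pretilting and $B_t=\End(X_t)$ is free over $K[t]$, with $B_t/(t)=G$.

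The complex $\RHom(X_t,A_t)$ has finitely generated cohomology and is perfect modulo $t$. Hence it is perfect over $B_t$. The evaluation map $X_t\otimes^{\mathbf L}_{B_t}\RHom(X_t,A_t)\to A_t$ is invertible modulo $t$, and so it is invertible. Thus $X_t$ is tilting. Setting $t=1$, we see that $B_1=B_t/(t-1)$ is derived equivalent to $A_1$.

Finally, $B_1$ is filtered with $\gr B_1=G$, and we apply Proposition~\ref{prop:normal}(a), starting from homogeneous lifts of the arrows to $B_t$. Only faces in $E$ can occur, and all have the least possible excess $1$. So $\sum c_F\xi_F$ is the class of the first order deformation $B_t/(t^2)$. The derived equivalence extends over $K[t]/(t^2)$, and the obstruction to such an extension is the difference of the two deformation classes. Therefore $\sum c_F\xi_F$ corresponds to $\sum_{F\in E}\xi_{F'}$, and $c_F\neq0$ for all $F\in E$. By Proposition~\ref{prop:normal}(b), $B_1\cong A(Q,I,\Sp,\Delta)$.
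\end{proof}

Theorems~\ref{thm:direct} and~\ref{thm:converse} together prove Theorem A.

\begin{cor}\label{cor:trivial}
For each $n$, only finitely many basic connected algebras $B$ with $n$ simple modules are derived equivalent to a skew-gentle algebra, up to isomorphism. For each of them, $\mathsf T(B)$ has a filtration whose associated graded algebra is a skew-Brauer graph algebra of multiplicity one.
\end{cor}

\begin{proof}
There are finitely many data $(Q,I,\Sp,\Delta)$ with $|Q_0|+|\Sp|=n$. For the second claim, reflections do not change $\mathsf T(B)$, so let $B=A(Q,I,\Sp,\Delta)$. By \eqref{eq:faces}, choose $w$ that vanishes on the special loops and is positive on the classes of $\Delta$. The rewriting in Lemma~\ref{lem:span} increases $w$, so $w$ defines a filtration with $\gr B=A(Q,I,\Sp)$. With the dual filtration on $DB$ we obtain $\gr\mathsf T(B)=\mathsf T(A(Q,I,\Sp))$. This is a skew-Brauer graph algebra of multiplicity one by \cite[Theorem A]{GGV24}.
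\end{proof}

\section{Graded algebras}

In this section we prove Theorems B and C. A \emph{weight grading} on a graded algebra $B$ is a second $\ZZ$-grading $w$, compatible with the degree $|\cdot|$. The \emph{regrading} $B^w$ has degrees $|b|+w(b)$ and product $b*b'=(-1)^{w(b)|b'|}bb'$. The same formulas apply to weight graded dg algebras and modules, and they identify the weight graded derived categories of $B$ and $B^w$. For $w=-|\cdot|$, the map $b\mapsto(-1)^{|b|(|b|-1)/2}b$ identifies $B^w$ with the underlying ungraded algebra of $B$.

\subsection{Transfer of gradings}

\begin{lem}\label{lem:Ainfty}
Let $\mathcal E$ be a minimal $A_\infty$-category of finite total dimension. The linear parts of its $A_\infty$-automorphisms that fix the objects form a closed subgroup $H\subset\mathrm{GL}(\mathcal E)$. Given a cocharacter of $H$, there is an $A_\infty$-isomorphism, with linear part the identity, from $\mathcal E$ to a structure that is homogeneous for the corresponding weights. Any two such structures are related by a homogeneous $A_\infty$-isomorphism.
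\end{lem}

\begin{proof}
Let $C_n$ be the part of length at most $n$ in the bar construction $C$. The group $\mathcal G$ of $A_\infty$-automorphisms is the inverse limit of the algebraic groups $\operatorname{Aut}(C_n)$. Descending chains of closed subgroups stabilize, so this system is Mittag-Leffler. Hence the image $\mathcal G_n$ of $\mathcal G$ in $\operatorname{Aut}(C_n)$ is closed, and $H=\mathcal G_1$.

The surjections $\mathcal G_{n+1}\to\mathcal G_n$ have unipotent kernels, also as group schemes. They therefore map maximal tori isomorphically onto maximal tori. So a cocharacter of $\mathcal G_n$ lifts to $\mathcal G_{n+1}$. By conjugacy of maximal tori in connected solvable groups, two lifts are conjugate under the kernel. Passing to the limit, a cocharacter of $H$ lifts to $\mathcal G$, uniquely up to conjugation by an element with linear part the identity.

A lift is a weight grading on $C$. The weight zero part of the projection $C\to C_1$ identifies $C$ homogeneously with the tensor coalgebra on $C_1$, and this gives the required structure. Conjugate lifts give homogeneously isomorphic structures.
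\end{proof}

\begin{thm}\label{thm:transfer}
Let $A$ and $B$ be derived equivalent graded algebras. Suppose that the graded centre of $A$ vanishes in degree one, or that $A=K[x]/(x^2)$ with $|x|=1$. Then for every weight grading $w$ on $B$ there is a weight grading $w'$ on $A$ such that $A^{w'}$ and $B^w$ are derived equivalent.
\end{thm}

\begin{proof}
Let $M$ be a cofibrant bimodule giving the equivalence. As a dg $B$-module it is a compact generator, with derived endomorphism algebra $A$. For $t\in K^*$, let $\Phi_t$ be the twist by the automorphism $b\mapsto t^{w(b)}b$.

\emph{Step 1: $\Phi_tM\cong M$ for all $t$.} For $A=K[x]/(x^2)$, the category $\per A$ is the bounded derived category of nilpotent modules over a polynomial ring in one variable. Up to shift, $M$ is its only object with two-dimensional graded endomorphism algebra. Since $\Phi_t$ preserves cohomology, the claim follows.

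In the other case, regard $t$ as a variable. The twists form a module $\mathcal M$ over $B[t^{\pm1}]$. The complex $P=\Hom_B(M,\mathcal M)$ is a dg $A$-bimodule, with finitely generated cohomology over $K[t^{\pm1}]$, and $H^*(P/(t-1)P)=A$. The first non-zero differential in its Bockstein spectral sequence at $t=1$ would be a bimodule map $A\to A$ of degree one. Such a map is given by a graded central element, so there is none. Thus $H^*(P)$ has no $(t-1)$-torsion, and $1\in A$ lifts to a morphism $M[t^{\pm1}]\to\mathcal M$. This morphism is invertible at $t=1$, hence at all but finitely many $t$. The $t$ with $\Phi_tM\cong M$ form a cofinite subgroup of $K^*$, which is all of $K^*$.

\emph{Step 2: a common weight grading.} Let $\mathcal E$ be a minimal model of the dg category with the two objects $B$ and $M$. By Step 1, each automorphism $b\mapsto t^{w(b)}b$ is the restriction of an element of the group $H$ of Lemma~\ref{lem:Ainfty}. A surjection of linear algebraic groups is surjective on maximal tori. So some cocharacter of $H$ induces the weights $Nw$ on $B$, with $N\geq1$.

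By Lemma~\ref{lem:Ainfty}, we may assume that $\mathcal E$ is weight graded. The endomorphism algebras of both objects are formal. By the uniqueness in the same lemma, they are formal as weight graded algebras. Hence $M$ is isomorphic to a weight graded dg module over $(B,Nw)$, whose derived endomorphism algebra is $A$ with some weight grading.

Decompose $1\in A$ into orthogonal idempotents that are primitive in the part of degree and weight zero. They are also primitive in $A^0$, because a graded algebra with local degree zero part is local \cite{GG82}. So the corresponding summands of $M$ are indecomposable. Each of them splits according to its weights modulo $N$, and therefore all its weights are congruent. After shifting the weights of these summands, we can divide all weights by $N$.

\emph{Step 3: regrading.} The functor that forgets weights has the faithful right adjoint $V\mapsto V[t^{\pm1}]$, which preserves coproducts. By adjunction, a weight graded module is compact if and only if its underlying module is. In that case its weight shifts generate if and only if the underlying module generates. Applying this to $B$ and then to $B^w$, we see that the regrading of $M$ is a compact generator over $B^w$. Its derived endomorphism algebra is the regrading of $A$.
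\end{proof}

\subsection{Regradings of skew-gentle algebras}

\begin{lem}\label{lem:torus}
A regrading of a graded skew-gentle algebra is derived equivalent to a graded skew-gentle algebra.
\end{lem}

\begin{proof}
If $Q$ consists of one ordinary arrow between two special vertices, then $A$ is hereditary of type $\widetilde{\mathbb A}_3$. In that case we use its presentation as a gentle algebra.

Let $\mathbb T\subset\operatorname{Aut}(A)$ be generated by the rescalings of ordinary arrows, and the conjugations by units in the span of the $e_i$ and $e_x^\pm$. We claim that $\mathbb T$ is a maximal torus. A torus containing $\mathbb T$ preserves its weight spaces. It thus fixes these idempotents, and each of its elements acts on $e\alpha e'$ by a scalar $c(e,\alpha,e')$. If $\alpha\beta$ passes through a special vertex $x$, the relation $\alpha\beta=0$ gives
\[\frac{c(e,\alpha,e_x^+)}{c(e,\alpha,e_x^-)}=\frac{c(e_x^-,\beta,e')}{c(e_x^+,\beta,e')},\]
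so this ratio depends only on $x$. If $x$ has a single ordinary arrow, then the other end of that arrow is ordinary or is special with two ordinary arrows. Again the ratio depends only on $x$. A conjugation makes all these ratios $1$, and what remains is a rescaling. This proves the claim.

The degree and the weight define a torus action on $A$, which we can conjugate into $\mathbb T$. After shifting the indecomposable projectives, all arrows are bihomogeneous and the special loops have bidegree zero. The signs in the regraded product do not affect the relations.
\end{proof}

\begin{lem}\label{lem:centre}
A connected graded skew-gentle algebra is either $K[x]/(x^2)$ with $|x|=1$, or derived equivalent to a graded skew-gentle algebra whose graded centre vanishes in degree one.
\end{lem}

\begin{proof}
A graded central element of degree one is a combination of paths $c_i$, where $i$ is an ordinary vertex visited twice by one fan, and $c_i$ runs between the two visits. A non-zero path contains each arrow at most once. So if an arrow $\gamma$ precedes $c_i$ in its fan, then $\gamma c_i$ cannot equal any $c_j\gamma$, and $c_i$ does not occur. The same holds on the other side. It is therefore enough to remove the fans that start and end at the same ordinary vertex $i$.

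If such a fan has length one, then $A=K[x]/(x^2)$. Otherwise its first arrow is $\alpha\colon i\to j$ with $j\ne i$. We slide the edge $i$ along $j$, as in \cite{HKK17}. For every lift $[u,v]\to[v,u']$ of $\alpha$ to $\Omega$, replace $[u,v]$ by the line $[u,u']$. No two lifts of $\alpha$ are adjacent corners of a face, so we obtain a $\Gamma$-stable planar tree $\Omega'$ with the same vertices. Its new edges are the cones of the lifts of $\alpha$, so its edges generate.

By Lemma~\ref{lem:lines}, the cohomology of the dg category on these edges is the category attached to $\Omega'$. As $\Omega'$ is a tree, we can shift the objects so that this cohomology lies in degree zero. Truncation then proves formality. The truncation degrees depend only on the degrees of the arrows, so the quasi-isomorphisms are $\Gamma$-equivariant. Hence $A$ is derived equivalent to the graded skew-gentle algebra of $\Omega'/\Gamma$.

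In this algebra the first visit to $i$ has been moved to just after the other visit to $j$. No fan starts at $i$ any more, and no new fan of the unwanted kind has appeared. We conclude by induction.
\end{proof}

\begin{thm}\label{thm:graded}
Let $B$ be a connected graded algebra with underlying algebra $B^{\mathrm u}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $B$ is derived equivalent to a graded skew-gentle algebra.
\item[(ii)] $B^{\mathrm u}$ is Morita equivalent to a special reflection of a deformed skew-gentle algebra.
\item[(iii)] $B^{\mathrm u}$ is derived equivalent to an ungraded skew-gentle algebra.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i), and choose the skew-gentle algebra as in Lemma~\ref{lem:centre}. Apply Theorem~\ref{thm:transfer} with $w=-|\cdot|$, and then Lemma~\ref{lem:torus}. We find that $B^{\mathrm u}$ is the endomorphism algebra of a tilting object over a graded skew-gentle algebra. Theorem~\ref{thm:direct} gives (ii), and Theorem~\ref{thm:converse} shows that (ii) implies (iii).

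Finally assume (iii). The degree of $B$ is a weight grading on $B^{\mathrm u}$, with regrading $B$. An ungraded algebra has no elements of degree one, so Theorem~\ref{thm:transfer} and Lemma~\ref{lem:torus} give (i).
\end{proof}

\end{document}
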